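\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{untheorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\PPP{\mathcal{P}}
\def\TTT{\mathcal{T}}
\def\eps{\varepsilon}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\area}{area}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Sharp superdensity]
{Sharp superdensity on polysquare surfaces\\
and a criterion for all translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beck and Chen proved that a geodesic on a finite polysquare surface is superdense precisely when its slope is badly approximable.
For every slope and every number $s\ge2$ of squares, we determine the worst superdensity constant up to an absolute factor.
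Over slopes with continued fraction digits at most~$A$, its order is $\Lambda^{s-1}$, where $\Lambda=(A+2+\sqrt{A^2+4A})/2$.

We then pass to arbitrary translation surfaces.
We show that the flow is superdense if and only if an isoperimetric constant stays bounded away from zero along the Teichm\"uller ray.
We also show that in genus $g\ge2$, with $r$ cone points, a direction of diophantine type $w$ has hitting time exponent at most $w^{2g+r-3}$, and that this power is best possible.
This extends a theorem of Kim, Marchese and Marmi from one stratum to all.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The speed at which a straight line fills the unit torus is governed by the continued fraction of its slope.
Following Beck, Chen and Yang~\cite{BCY}, call a half-infinite geodesic on a compact flat surface \textit{superdense} if there is a constant $C$ such that, for every $0<\eps\le1$, its initial segment of length $C/\eps$ meets every open ball of radius~$\eps$.
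For reasons of area, no length of smaller order will do.
By classical work of Khinchin~\cite{Kh}, the superdense torus lines are those whose slopes are badly approximable, that is, irrational with bounded continued fraction digits.

A \textit{polysquare surface} is a connected surface obtained from finitely many unit squares by gluing right edges to left edges, and top edges to bottom edges, by translations.

\begin{untheorem}[Beck--Chen~\cite{BC1}]
On a polysquare surface, a half-infinite geodesic that avoids the vertices is superdense exactly when its slope is badly approximable.
\end{untheorem}

For $s$ squares and digits at most~$A$, the proof in \cite{BC1} gives a constant of order $s(A+1)^{8s-7}$, and a second proof in \cite{BC2} gives a larger one.
Two questions remain: how large the constant really is, and what replaces the theorem on other surfaces.
We answer both.

Fix a surface and a direction.
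Let $L(\eps)$ be the supremum of the lengths of the segments in that direction which avoid the singular points and miss some open ball of radius~$\eps$.
We call
\begin{displaymath}
\sup_{0<\eps\le1}\eps L(\eps)
\end{displaymath}
the \textit{superdensity constant}, and say that the flow is superdense if this is finite.

By symmetry, it is enough to consider slopes $1/\alpha$, where $\alpha=[0;a_1,a_2,\ldots]$ is irrational.
Let $C_s(\alpha)$ be the largest superdensity constant for this slope among the polysquare surfaces with $s$ squares.
Let $p_k/q_k$ be the convergents of~$\alpha$, with $p_{-1}=1$ and $q_{-1}=0$.
For $k\ge-1$, put
\begin{displaymath}
\delta_k=|q_k\alpha-p_k|
\quad\mbox{and}\quad
k^+=\begin{cases}k+1,&\mbox{if $a_{k+2}\ge2$},\\k+2,&\mbox{if $a_{k+2}=1$}.\end{cases}
\end{displaymath}
This is the rule by which the nearest integer continued fraction skips convergents.
Write $k[0]=k$ and $k[n+1]=k[n]^+$, and let
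\begin{displaymath}
\Delta_s(\alpha)=\sup_{k\ge-1}\frac{\delta_k}{\delta_{k[s-1]}}.
\end{displaymath}

\begin{thm}\label{thm1}
For every irrational $0<\alpha<1$ and every integer $s\ge2$, we have
\begin{displaymath}
\tfrac16\Delta_s(\alpha)\le C_s(\alpha)\le700\Delta_s(\alpha).
\end{displaymath}
\end{thm}

\begin{cor}\label{cor1}
Let $A\ge1$ and $s\ge2$ be integers, and let $\Lambda=(A+2+\sqrt{A^2+4A})/2$, so that $A+1<\Lambda<A+2$.
If all the digits of $\alpha$ are at most~$A$, then
\begin{displaymath}
C_s(\alpha)\le1400\Lambda^{s-1}.
\end{displaymath}
For $\alpha=[0;1,A,1,A,\ldots]$, we have $C_s(\alpha)\ge\frac16\Lambda^{s-1}$.
\end{cor}

Thus exponential growth in $s$ is unavoidable, and $\Lambda$ is its exact rate.
For the L-surface, where $s=3$, the bound of order $A^{17}$ in \cite{BC1} becomes one of order~$A^2$.

Next, let $X$ be any \textit{translation surface}, that is, a compact connected surface glued from polygons by translations.
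Fix a non-empty finite set $\Sigma\subset X$ of \textit{singular points} which contains all the cone points.
If $X$ has genus~$g$, then the total angle at $\Sigma$ is $2\pi m$, where
\begin{displaymath}
m=2g-2+|\Sigma|.
\end{displaymath}
We normalize $X$ to have area~$1$, and take the flow to be vertical.
Let $g_tX$ be the surface obtained by multiplying horizontal lengths by $e^t$ and vertical lengths by~$e^{-t}$.

\begin{untheorem}[Southerland~\cite{So}]
If the ray $g_tX$, $t\ge0$, stays in a compact part of moduli space, then the vertical flow is superdense.
If the flow is superdense, then the surfaces $g_tX$, $t\ge0$, have bounded diameter.
\end{untheorem}

These conditions agree for lattice surfaces.
In general, neither of them characterizes superdensity; see the remark at the end of Section~\ref{sec5}.
To obtain a characterization, we use the isoperimetric constant
\begin{displaymath}
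\iota(X)=\inf_Y\frac{\length(\partial Y)^2}{\area(Y)},
\end{displaymath}
where $Y$ runs over the finite unions of closed triangles in $X$ with $0<\area(Y)\le1/2$.

\begin{thm}\label{thm2}
For every translation surface $X$ of area~$1$, the following are equivalent.
\begin{itemize}
\item[(i)] We have $\inf_{t\ge0}\iota(g_tX)>0$.
\item[(ii)] The vertical flow is superdense.
\item[(iii)] The starting points of the superdense upward geodesics do not form a set of measure zero.
\end{itemize}
\end{thm}

Our last theorem allows directions which are far from badly approximable.
A \textit{saddle connection} $\gamma$ is a segment whose endpoints are singular and whose other points are not.
Write $(x(\gamma),y(\gamma))$ for its vector, and call $|x(\gamma)|$ its \textit{width} and $|y(\gamma)|$ its \textit{height}.
If no saddle connection is vertical, the \textit{diophantine type} $w\ge1$ is the supremum of those $w'$ for which $|x(\gamma)|<|y(\gamma)|^{-w'}$ has infinitely many solutions.

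\begin{untheorem}[Kim--Marchese--Marmi~\cite{KMM}]
Suppose that $X$ has genus $2$ and one cone point, and that no saddle connection is vertical.
Then for points $p,p'$ on non-singular trajectories, the trajectory of $p$ comes within $\eps$ of $p'$ in time at most $\eps^{-w^2+o(1)}$ as $\eps\to0$.
\end{untheorem}

These authors show that $w^2$ is attained, and they expect a bound polynomial in $w$ in every stratum.
We prove this in the following form.
Let $\lambda$ be the minimum of $1$ and the length of the shortest saddle connection.

\begin{thm}\label{thm3}
Let $X$ have area~$1$, with $m\ge2$.
Let $\Phi(t)\ge t$ be non-decreasing for $t\ge1$, and suppose that every saddle connection of height at most $t$ has width at least $1/\Phi(t)$.
For $0<\eps\le\lambda$, put $t_1=8/\eps$ and $t_{j+1}=\Phi(2t_j)$.
Then
\begin{displaymath}
L(\eps)\le(m+5)t_m.
\end{displaymath}
\end{thm}

\begin{cor}\label{cor2}
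If $X$ has genus $g\ge2$ and $r$ cone points, and the vertical direction has diophantine type~$w$, then
\begin{equation}\label{eq1.1}
\limsup_{\eps\to0}\frac{\log L(\eps)}{\log(1/\eps)}\le w^{2g+r-3}.
\end{equation}
For every real $w>1$ and every integer $s\ge3$, equality holds for some direction of type $w$ on some polysquare surface with $2g-2+r=s$.
\end{cor}

We close the introduction with some comments on sources and scope.

The plan of the upper bound in Theorem~\ref{thm1}, to gain one sheet of the surface at each stage of an iteration, comes from~\cite{BC1}.
Here a stage costs a single step $k\mapsto k^+$, whereas there it costs eight digits.
This stage is analogous to estimates for the curve complex under finite covers; see~\cite{APT}.
For the lower bound, we trap a geodesic in a cylinder, as is done in~\cite{KMM}, and we repeat the standard operation of gluing a cylinder into a slit.

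Theorem~\ref{thm3} uses a familiar principle: a moving interval must split or return before it sweeps out too much area.
Arguments of this kind appear in \cite{Bo,Vo,KMM,BC2}.
What is new is the exact count of $m-1$ iterations.
Theorem~\ref{thm2} is in the spirit of Trevi\~no's criterion~\cite{Tr}, which deduces ergodicity from the flat geometry of~$g_tX$.

Our sharpness statements concern the worst surface.
Particular surfaces can do much better~\cite{KMM,Ma}, and we do not claim that equality in \eqref{eq1.1} occurs in every stratum.

\section{Some prerequisites}\label{sec2}

A vertical trajectory is \textit{regular} if it never meets $\Sigma$ in either direction.
Exactly $m$ upward trajectories end at singular points, and we call these the \textit{incoming separatrices}.
For a vertical segment~$V$, let $|V|$ be its length, and let $V^h$ be what remains, possibly nothing, when a piece of length $h$ is removed from each end.

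We use the following standard facts; see~\cite{MT}.

(F1) If there is no vertical saddle connection, then every half-infinite vertical trajectory is dense.

(F2) A closed geodesic that avoids $\Sigma$ lies in an open cylinder of parallel closed geodesics, bounded by saddle connections.
A closed curve along which $(dx,dy)$ has non-zero integral has length at least~$\lambda$.

(F3) Let $I$ be a non-vertical saddle connection, or a horizontal segment of length less than $\lambda$ that avoids~$\Sigma$.
At most $m+2$ interior points of $I$ flow upwards into $\Sigma$, or into an endpoint of~$I$, before returning to the interior of~$I$.
On each of the open intervals between these points, the first return time is finite and constant, so that the interval sweeps out a parallelogram.
These parallelograms have disjoint interiors, and their top sides tile~$I$.

Every open ball of radius $\eps$ contains a closed horizontal segment $I$ of length $\eps$ that avoids~$\Sigma$.
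A closed segment that misses $I$ and $\Sigma$ still does so after a small horizontal displacement.
Hence \textit{to bound $L(\eps)$ from above, it suffices to consider segments $V$ of regular trajectories which miss such a segment~$I$}.

We now turn to continued fractions.
The sequence $\delta_k$ decreases from $\delta_{-1}=1$ to~$0$, and for $k\ge-1$ we have
\begin{equation}\label{eq2.1}
\delta_k=a_{k+2}\delta_{k+1}+\delta_{k+2}
\quad\mbox{and}\quad
q_{k+1}\delta_k+q_k\delta_{k+1}=1.
\end{equation}
The map $k\mapsto k^+$ is non-decreasing, and
\begin{equation}\label{eq2.2}
\delta_{k^+}\le\tfrac12\delta_k
\quad\mbox{and}\quad
q_{k^+}\le2q_{k+1}\le2/\delta_k.
\end{equation}

Let $\PPP$ be a polysquare surface with $s$ squares, and let $\Sigma$ be its set of vertices.
In Sections \ref{sec3} and~\ref{sec4}, we apply the shear $(x,y)\mapsto(x-\alpha y,y)$.
It preserves areas and horizontal lengths, and makes geodesics of slope $1/\alpha$ vertical, dividing their lengths by $\sqrt{1+\alpha^2}<\sqrt2$.
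It turns $\mathbb{Z}^2$ into a lattice $\Gamma$ that contains the vectors
\begin{displaymath}
e_k=(p_k-q_k\alpha,q_k)=((-1)^{k+1}\delta_k,q_k).
\end{displaymath}
We have $e_{k+2}=a_{k+2}e_{k+1}+e_k$, and both $e_k,e_{k+1}$ and $e_k,e_{k^+}$ are bases of~$\Gamma$.

For a primitive vector $e\in\Gamma$, the surface $\PPP$ has exactly $s$ saddle connections with vector~$e$, which we call the \textit{$e$-edges}.
If $e,e'$ is a basis, then the $e$-edges and the $e'$-edges cut $\PPP$ into $s$ parallelograms.
The $e$-edges alone cut $\PPP$ into cylinders.
Each of these cylinders unrolls to a strip between two neighboring lattice lines parallel to~$e$.
The vertical chords of this strip have length $1/|x(e)|$, and its horizontal chords have length $1/|y(e)|$.

\section{Proof of Theorem~\ref{thm1}}\label{sec3}

For a segment $V$ of a regular vertical trajectory on~$\PPP$, let $N(V,e)$ be the number of distinct $e$-edges that $V$ meets.
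We need three lemmas, which are proved in Section~\ref{sec4}.
The first says that a segment which misses an edge cannot be long, and the second supplies missed edges.

\begin{lem}\label{lem31}
If $0\le n\le s-1$ and $N(V,e_k)\le n$, then $|V|\le7/\delta_{k[n]}$.
\end{lem}

\begin{lem}\label{lem32}
Let $s\ge2$ and $l\ge0$.
Suppose that $V$ misses a horizontal segment $I$ of length at least~$6\delta_l$.
\begin{itemize}
\item[(i)] If $q_l\delta_l\le1/2$, then $N(V^{1/\delta_l},e_l)\le s-1$.
\item[(ii)] If $q_l\delta_l\le1/3$, then $N(V^{1/\delta_l},e_l)\le s-2$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem33}
Let $s\ge2$, and let $f_1,\ldots,f_{s-1}$ be primitive vectors of $\Gamma$ such that any two consecutive ones form a basis.
Then some polysquare surface with $s$ squares contains disjoint open cylinders $Z$ and~$Z'$, each of area~$1$, whose closed geodesics have vectors $f_1$ and $f_{s-1}$ respectively.
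\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm1}]
We begin with the upper bound.
Suppose that $V$ misses a horizontal segment of length $\eps\le1$.
Choose $k\ge0$ with $6\delta_k\le\eps<6\delta_{k-1}$.
There are two cases.

\smallskip\noindent\textbf{Case 1.}
We have $\delta_{k-1}\ge3\delta_k$ or $\delta_k\ge3\delta_{k+1}$.

Put $l=k$ if the first inequality holds, and $l=k+1$ otherwise.
Then $6\delta_l\le\eps<18\delta_{l-1}$, and \eqref{eq2.1} gives $q_l\delta_l\le\delta_l/\delta_{l-1}\le1/3$.
By Lemmas \ref{lem32}(ii) and~\ref{lem31},
\begin{displaymath}
|V|\le\frac{2}{\delta_l}+\frac{7}{\delta_{l[s-2]}}\le\frac{9}{\delta_{(l-1)[s-1]}},
\end{displaymath}
since $l\le(l-1)^+$.
Hence $\eps|V|\le162\Delta_s(\alpha)$.

\smallskip\noindent\textbf{Case 2.}
We have $\delta_{k-1}<3\delta_k$ and $\delta_k<3\delta_{k+1}$.

The second identity in \eqref{eq2.1} gives $(q_k\delta_k)(q_{k+1}\delta_{k+1})\le1/4$, so $q_l\delta_l\le1/2$ for some $l\in\{k,k+1\}$.
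Also $6\delta_l\le\eps<54\delta_l$.
Lemmas \ref{lem32}(i) and~\ref{lem31} give $|V|\le9/\delta_{l[s-1]}$, and so $\eps|V|\le486\Delta_s(\alpha)$.

\smallskip
Undoing the shear costs a factor less than~$\sqrt2$, and $486\sqrt2<700$.

For the lower bound, fix $k\ge-1$ and apply Lemma~\ref{lem33} with $f_j=e_{k[j]}$.
In the original metric, $Z$ has area $1$ and circumference at most $\sqrt2q_{k^+}$.
It therefore contains a ball of radius
\begin{displaymath}
\eps_k=\frac{1}{2\sqrt2q_{k^+}}\ge\frac{\delta_k}{6},
\end{displaymath}
where we have used \eqref{eq2.2}.
The vertical chords of $Z'$ miss this ball, and so on this surface
\begin{equation}\label{eq3.1}
L(\eps_k)\ge\frac{1}{\delta_{k[s-1]}}.
\end{equation}
Hence $C_s(\alpha)\ge\delta_k/(6\delta_{k[s-1]})$ for every~$k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Write $l=k^+$.
By \eqref{eq2.1},
\begin{displaymath}
(\delta_k,\delta_{k+1})=
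\begin{cases}
(a_{l+1}\delta_l+\delta_{l+1},\ \delta_l),&\mbox{if $l=k+1$},\\
((a_{l+1}+1)\delta_l+\delta_{l+1},\ a_{l+1}\delta_l+\delta_{l+1}),&\mbox{if $l=k+2$}.
\end{cases}
\end{displaymath}
In both cases, $\delta_k\le(A+1)\delta_l+\delta_{l+1}$ and $\delta_{k+1}\le A\delta_l+\delta_{l+1}$.
Put $\nu=1/(\Lambda-1)<1$ and $D_k=\delta_k+\nu\delta_{k+1}$.
Since $\Lambda^2-(A+2)\Lambda+1=0$, we have $A+1+\nu A=\Lambda$ and $1+\nu=\Lambda\nu$.
It follows that $D_k\le\Lambda D_{k^+}$.
As $\delta_k\le D_k\le2\delta_k$, we obtain $\Delta_s(\alpha)\le2\Lambda^{s-1}$.

For $\alpha=[0;1,A,1,A,\ldots]$ and odd~$k$, we have $k^+=k+2$ and $D_k=\Lambda D_{k^+}$.
The ratio $\delta_{k+1}/\delta_k$ is the same for all odd~$k$, so $\delta_k=\Lambda\delta_{k^+}$ and $\Delta_s(\alpha)\ge\Lambda^{s-1}$.
Now apply Theorem~\ref{thm1}.
\end{proof}

\section{Proof of Lemmas \ref{lem31}--\ref{lem33}}\label{sec4}

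\begin{proof}[Proof of Lemma~\ref{lem31}]
Call a basis $e,e'$ of $\Gamma$ \textit{admissible} if $x(e)$ and $x(e')$ have opposite signs and $|x(e)|>|x(e')|$.
For such a basis, put $e''=e+e'$ and let $h\ge1/|x(e)|$.
We claim that
\begin{equation}\label{eq4.1}
N(V^h,e')\le N(V,e)
\quad\mbox{and}\quad
N(V^h,e'')\le N(V,e),
\end{equation}
and that at least one of these inequalities is strict if $0<N(V,e)<s$.

The edges with vectors $e,e',e''$ cut $\PPP$ into $2s$ triangles, which are of two kinds under translation.
Each triangle has one side of each type, and each edge borders one triangle of each kind.
Since $|x(e)|=|x(e')|+|x(e'')|$, every vertical chord of a triangle has an endpoint on its $e$-side.
As the triangle has area~$1/2$, the chord has length at most $1/|x(e)|$.

Let $\TTT$ be the set of triangles whose $e$-sides meet~$V$.
It contains $N(V,e)$ triangles of each kind.
If $V^h$ meets an $e'$-edge or an $e''$-edge, then $V$ contains a full chord of each of the two adjacent triangles, so both belong to~$\TTT$.
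Counting the triangles of one kind gives \eqref{eq4.1}.

Suppose that both inequalities are equalities.
Then the $e'$-side and the $e''$-side of every triangle in $\TTT$ meet~$V^h$, so its neighbors across these sides belong to~$\TTT$.
Its neighbor across the $e$-side belongs to $\TTT$ by definition.
As $\PPP$ is connected, $\TTT$ is empty or contains every triangle.
This proves the claim.

Now apply the claim to the admissible basis $e_k,e_{k+1}$, and put $W=V^{1/\delta_k}$.
The vectors $e_{k+1}$ and $e_k+e_{k+1}$ have widths $\delta_{k+1}$ and $\delta_k-\delta_{k+1}$.
By \eqref{eq2.1}, the narrower of the two is~$e_{k^+}$.
Let $f$ be the other.
Then $|x(f)|>\delta_k/2$, and the basis $f,e_{k^+}$ is admissible.
A second use of \eqref{eq4.1} gives $N(W^{2/\delta_k},e_{k^+})\le N(W,f)$.
Provided that $N(V,e_k)<s$, we conclude that
\begin{equation}\label{eq4.2}
N(V^{3/\delta_k},e_{k^+})
\le\min\{N(W,e_{k^+}),N(W,f)\}
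\le\max\{N(V,e_k)-1,0\}.
\end{equation}

Use \eqref{eq4.2} with $k[0],\ldots,k[n-1]$ in turn.
By \eqref{eq2.2}, the total length removed from each end of $V$ is at most
\begin{displaymath}
\sum_{j=0}^{n-1}\frac{3}{\delta_{k[j]}}\le\frac{3}{\delta_{k[n]}}.
\end{displaymath}
What remains meets no $e_{k[n]}$-edge.
It therefore lies in a single cylinder, and has length at most $1/\delta_{k[n]}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem32}]
The $e_l$-edges cut $I$ into pieces, all of which have length $1/q_l$ except possibly the two at the ends.
Hence $I$ contains an open segment $J$ of length $\min\{3\delta_l,1/q_l\}$ inside a single cylinder.
Unroll this cylinder, and project $J$ vertically to the two boundary lines of the strip.
These lines are divided into $e_l$-edges of width~$\delta_l$.
If the interior of an edge lies in a projection, then every trajectory that crosses it meets $J$ within time $1/\delta_l$, forwards or backwards.
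Such an edge is missed by~$V^{1/\delta_l}$.

In case (i), the length of $J$ is at least $2\delta_l$, so each projection covers an edge.

In case (ii), the length of $J$ is $3\delta_l$, so the upper projection covers two consecutive edges.
If these are distinct on~$\PPP$, we are done.
Otherwise the cylinder consists of a single parallelogram, and $V^{1/\delta_l}$ misses both its top edge and its bottom edge.
These two edges are distinct, for otherwise the parallelogram would be all of~$\PPP$, contrary to $s\ge2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem33}]
A connected surface glued by translations, side to side, from $s$ lattice parallelograms of area $1$ covers $\mathbb{R}^2/\Gamma$ with degree~$s$, branched only over the origin.
After undoing the shear, it is thus a polysquare surface with $s$ squares.

For $s=2$, take two lattice parallelograms of area $1$ with a side~$f_1$.
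Close each into a cylinder with circumference vector~$f_1$, and glue the top of each cylinder to the bottom of the other.

Suppose that a surface has been built for $f_1,\ldots,f_{s-1}$, and that $f_{s-1},f_s$ is a basis.
Then $Z'$ is a parallelogram spanned by $f_{s-1}$ and~$f_s$, with its two $f_s$-sides identified.
Cut the surface along this $f_s$-edge.
Take a new copy of the parallelogram, glue its two $f_{s-1}$-sides to each other, and glue its two $f_s$-sides to the two banks of the cut.
The new piece is a cylinder of area $1$ whose closed geodesics have vector~$f_s$.
The cylinder $Z$ is unaffected, and is disjoint from the new one.
This completes the induction.
\end{proof}

\section{Proof of Theorem~\ref{thm2}}\label{sec5}

Almost every point lies on a regular trajectory, so (ii) implies (iii).

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Let $\iota_0=\inf_{t\ge0}\iota(g_tX)$.
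Let $I$ be a closed horizontal segment of length $\eps\le\lambda/2$ that avoids~$\Sigma$.
By (F3), it is the base of $n\le m+3$ rectangles.
Number them so that their heights satisfy $H_1\le\ldots\le H_n$.
A trajectory returning to $I$ can be closed up along~$I$, so (F2) gives $H_1\ge\lambda-\eps\ge\eps$.

The union of the closed rectangles has only vertical boundary, and the length of this boundary in $g_tX$ tends to~$0$.
By (i), the union is all of~$X$.
Hence a segment of a regular trajectory that misses $I$ has length at most~$H_n$.

Let $W_i$ be the total width of the rectangles numbered $i+1,\ldots,n$, so that $W_0=\eps$.
Let $U_i$ be the union of all the rectangles, each cut off at height~$H_i$, and let $\sigma_i=\area(U_i)$.
Then $\sigma_1\le\ldots\le\sigma_n=1$, and
\begin{equation}\label{eq5.1}
\sigma_i\ge H_iW_{i-1}\quad(1\le i\le n),
\qquad
1-\sigma_i\ge(H_{i+1}-H_i)W_i\quad(1\le i<n).
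\end{equation}

Let $1\le i<n$.
The vertical part of $\partial U_i$ has length at most $2nH_i$.
The complement of $U_i$ consists of upper parts of rectangles of total width at most~$W_i$, so the horizontal part of $\partial U_i$ has length at most~$2W_i$.
Choose $t$ with $e^{2t}=nH_i/W_i$, and note that $t\ge0$ since $H_i\ge\eps$.
In~$g_tX$, the length of $\partial U_i$ is at most $4\sqrt{nH_iW_i}$.
Applying (i) to $U_i$ or to the closure of its complement, we find that
\begin{equation}\label{eq5.2}
\min\{\sigma_i,1-\sigma_i\}\le KH_iW_i,
\quad\mbox{where}\quad
K=16(m+3)/\iota_0.
\end{equation}
By \eqref{eq5.1} and \eqref{eq5.2}, we have $W_{i-1}\le KW_i$ if $\sigma_i\le1/2$, and $H_{i+1}\le(1+K)H_i$ if $\sigma_i>1/2$.

Let $j$ be the first index with $\sigma_j>1/2$.
Then $\eps\le K^{j-1}W_{j-1}$ and $H_n\le(1+K)^{n-j}H_j$, while $H_jW_{j-1}\le1$.
Hence
\begin{displaymath}
\eps L(\eps)\le(1+K)^{m+2},
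\quad
0<\eps\le\lambda/2.
\end{displaymath}
Since $L$ is non-increasing, (ii) follows.
\end{proof}

\begin{proof}[Proof that \textup{(iii)} implies \textup{(i)}]
There are a constant $C$ and a set $E$ of outer measure $\mu>0$ such that every point of $E$ has a regular trajectory which is superdense with constant~$C$.
Put $C'=8C+1$.

We first show that each of these trajectories meets every horizontal segment $J$ of length $\eta\le\lambda/2$ that avoids~$\Sigma$, at some time in $[-C'/\eta,C'/\eta]$.
Consider the points one quarter and three quarters of the way along~$J$.
By (F2), their distance in $X$ is~$\eta/2$.
Distinct singular points are at least $\lambda$ apart, so one of our two points is at distance at least $\eta/8$ from~$\Sigma$.
The open ball of radius $\eta/8$ about this point is a flat disc with a diameter in~$J$.
The trajectory enters this disc by time $8C/\eta$, and crosses the diameter at most $\eta/8$ earlier or later.

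Now let $Y$ be a finite union of triangles, of area $0<\sigma\le1/2$.
In the coordinates of~$X$, put
\begin{displaymath}
a=\int_{\partial Y}|dx|,
\quad
b=\int_{\partial Y}|dy|,
\quad
\eta=\min\left\{\frac{\lambda}{2},\frac{\sigma}{2b}\right\},
\end{displaymath}
where $\eta=\lambda/2$ if $b=0$.
The points within horizontal distance $\eta/2$ of $\partial Y$ cover an area of at most $b\eta<\sigma$.
So both the interior of $Y$ and the complement of $Y$ contain horizontal segments of length $\eta$ that avoid~$\Sigma$.
Every trajectory from $E$ meets both segments, and therefore meets $\partial Y$ at some time in $[-C'/\eta,C'/\eta]$.
The points with this last property cover an area of at most $2aC'/\eta$.
Hence $2aC'\ge\mu\eta$, and so
\begin{displaymath}
a\ge\frac{\mu\lambda}{4C'}
\quad\mbox{or}\quad
ab\ge\frac{\mu\sigma}{4C'}.
\end{displaymath}
For $t\ge0$, the length $P$ of $\partial Y$ in $g_tX$ is at least $\max\{e^ta,e^{-t}b\}$, so that $P^2\ge\max\{a^2,ab\}$.
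Thus $P^2/\sigma$ has a positive lower bound independent of $Y$ and~$t$.
\end{proof}

\begin{remark}
Take a torus whose vertical flow is superdense.
Cut two disjoint vertical slits of the same length, and glue the left bank of each to the right bank of the other.
The result $X$ has genus~$2$.
Apart from finitely many, its vertical trajectories are those of the torus, and every small ball in $X$ contains a disc of the torus of comparable radius.
So the vertical flow on $X$ is superdense.
However, the two banks of a slit form a non-separating closed curve whose length in $g_tX$ tends to~$0$, and so the ray leaves every compact set.

In the other direction, two such tori joined along a vertical slit give a ray of bounded diameter; this example appears in~\cite{So}.
On that surface, no vertical trajectory is even dense.
\end{remark}

\section{Proof of Theorem~\ref{thm3}}\label{sec6}

The hypothesis on $\Phi$ excludes vertical saddle connections, so (F1) applies.
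Note also that $t_{j+1}\ge2t_j$.
We replace the horizontal target by a well chosen saddle connection, and then follow the incoming separatrices one at a time.

\begin{lem}\label{lem61}
Let $I$ be a closed horizontal segment of length $\eps\le\lambda$ that avoids~$\Sigma$, and let $\tau=4/\eps$.
There is a saddle connection $\gamma$ such that
\begin{itemize}
\item[(a)] the height of $\gamma$ is at most~$t_1$;
\item[(b)] a vertical segment of length at most $t_1$ joins a singular point to an interior point of~$\gamma$; and
\item[(c)] a regular trajectory through any point of $\gamma$ meets $I$ within time $\tau+\Phi(\tau)$, forwards or backwards.
\end{itemize}
\end{lem}

\begin{lem}\label{lem62}
If a saddle connection $\gamma$ satisfies \textup{(a)} and \textup{(b)}, then every first return time to $\gamma$ is at most $(m+2)t_m$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Suppose that a segment $V$ of a regular trajectory misses~$I$.
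By Lemma~\ref{lem61}, the segment $V^h$ misses~$\gamma$, where $h=\tau+\Phi(\tau)\le5t_2/4$.
By (F1) and Lemma~\ref{lem62}, we have $|V^h|\le(m+2)t_m$.
Since $m\ge2$, it follows that $|V|\le(m+5)t_m$.
\end{proof}

Both lemmas use the following observation.
Call a point \textit{$t$-critical} if it is singular, or if it flows upwards into $\Sigma$ within time~$t$.
A non-vertical segment $J$ with no singular interior point contains only finitely many $t$-critical points.
If $z$ and $z'$ are consecutive ones, then the open segment between them flows upwards for time $t$ without meeting~$\Sigma$.
Join the singular points above $z$ and $z'$ across the resulting immersed parallelogram.
This gives:

\smallskip
$(*)$ \textit{There is a saddle connection lying directly above the segment from $z$ to~$z'$, at vertical distance at most $t$ from it.
It has the same width as this segment, and height at most $t+|y(J)|$.}
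\smallskip

\begin{proof}[Proof of Lemma~\ref{lem61}]
Divide $I$ into three open segments of length $\eps/3$.
We distinguish two cases.

\smallskip\noindent\textbf{Case A.}
Each third contains a point that flows upwards into $\Sigma$ within time~$\tau$, and a point that flows downwards into $\Sigma$ within time~$\tau$.

Choose a point $z$ of the second sort in the middle third.
It is not $\tau$-critical, since there is no vertical saddle connection.
Apply $(*)$ to the nearest $\tau$-critical points on either side of~$z$.
We obtain a saddle connection $\gamma$ of height at most~$\tau$, lying at most $\tau$ above~$I$.
This gives (a) and~(c).
The vertical segment from the singular point below $z$ up to $\gamma$ has length at most $2\tau=t_1$, and this gives~(b).

\smallskip\noindent\textbf{Case B.}
Some third flows for time~$\tau$, upwards or downwards, without meeting~$\Sigma$.

It sweeps out an immersed open rectangle of area~$4/3$.
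Two distinct points of this rectangle therefore have the same image in~$X$, and the segment between them runs around a closed geodesic.
Let $v$ be the vector of this geodesic, traversed once.
Then $|y(v)|\le\tau$ and $|x(v)|\le\eps/3<\lambda$, so $y(v)\ne0$ by (F2).

Let $Z$ be the cylinder given by (F2).
The saddle connections in its boundary are parallel to $v$ and no longer than~$v$, so $|x(v)|\ge1/\Phi(\tau)$.
The vertical chords of $Z$ thus have length $\area(Z)/|x(v)|\le\Phi(\tau)$.
Each of them crosses our closed geodesic, which lies within vertical distance $\tau$ of~$I$.
Hence (c) holds for every saddle connection across~$Z$.

Unroll $Z$ to a strip, and choose a singular point $p$ on one of its boundary lines.
The singular points on the other line repeat with period~$v$, so one of them, $p'$ say, satisfies $|y(p')-y(p)|\le|y(v)|$.
We have $x(p')\ne x(p)$, since there is no vertical saddle connection.
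Choose $p''=p'\pm v$ so that $x(p')$ lies strictly between $x(p)$ and~$x(p'')$, and let $\gamma$ be the segment from $p$ to~$p''$.
The triangle $pp'p''$ has vertical extent at most $2\tau=t_1$, and contains the vertical segment from $p'$ to~$\gamma$.
This gives (a) and~(b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem62}]
Rotating $X$ by $\pi$ if necessary, we may assume that the singular point in (b) is the upper end of the vertical segment.
Follow each of the $m$ incoming separatrices downwards until it first meets the interior of~$\gamma$, as it must by (F1).
Call the meeting points the \textit{feet}, and number them so that the lengths travelled satisfy $b_1\le\ldots\le b_m$.
By (b), we have $b_1\le t_1$.

The endpoints of $\gamma$ are singular, so the feet are exactly the exceptional points in (F3).
They divide $\gamma$ into $m+1$ \textit{base intervals}.
On a base interval adjacent to the $i$-th foot, the return time is at least~$b_i$, because points near this foot follow its separatrix.

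We show by induction that $b_j\le t_j$.
Suppose that this holds for some $j<m$.
Cut $\gamma$ at the first $j$ feet, and let $J$ be the piece that contains the $(j+1)$-th foot.
Its endpoints are $t_j$-critical.
By $(*)$, there is a saddle connection of width at most $|x(J)|$ and height at most $t_j+t_1\le2t_j$.
Hence
\begin{displaymath}
|x(J)|\ge\frac{1}{\Phi(2t_j)}=\frac{1}{t_{j+1}}.
\end{displaymath}
Every base interval in $J$ is adjacent to a foot whose number exceeds~$j$.
The parallelograms over $J$ therefore have total area at least $b_{j+1}|x(J)|$.
This area is at most~$1$, so $b_{j+1}\le t_{j+1}$, as required.

It follows that each vertical side of each of the $m+1$ parallelograms contains a singular point at most $t_m$ above its lower end.
It contains no other, since there is no vertical saddle connection.
Call the distance from this point to the upper end the \textit{depth} of the side.
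The two sides of a parallelogram have the same length, so their depths differ by at most~$t_m$.

The top sides of the parallelograms tile~$\gamma$.
At an endpoint of~$\gamma$, the depth is~$0$.
Where two top sides meet, the two vertical sides run down the same trajectory as far as its first singular point, and so have the same depth.
Moving along~$\gamma$, we see that every depth is at most $(m+1)t_m$.
Hence every vertical side has length at most $(m+2)t_m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Let $m\ge2$ and $w'>w$, where we may assume that $w$ is finite.
For sufficiently large~$K$, the function $\Phi(t)=Kt^{w'}$ satisfies the hypothesis of Theorem~\ref{thm3}.
Hence $L(\eps)=O(\eps^{-(w')^{m-1}})$.
Letting $w'\to w$, we obtain
\begin{equation}\label{eq6.1}
\limsup_{\eps\to0}\frac{\log L(\eps)}{\log(1/\eps)}\le w^{m-1}.
\end{equation}
When $\Sigma$ is the set of cone points, this is \eqref{eq1.1}.

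Now let $w>1$ and $s\ge3$, and define $\alpha$ recursively by $a_{k+1}=1+\lceil q_k^{w-1}\rceil$.
Then $k^+=k+1$ for every~$k$, and $q_{k+1}$ lies between two constant multiples of~$q_k^w$.
For each~$k$, the inequality \eqref{eq3.1} provides a surface with $s$ squares on which
\begin{displaymath}
L(\eps_k)\ge\frac{1}{\delta_{k+s-1}}\ge q_{k+s},
\quad\mbox{where}\quad
\eps_k=\frac{1}{2\sqrt2q_{k+1}}.
\end{displaymath}
There are only finitely many surfaces with $s$ squares, so one surface $\PPP$ occurs for infinitely many~$k$.
On~$\PPP$, the left side of \eqref{eq6.1} is at least~$w^{s-1}$.

Rotation and rescaling do not change this exponent.
We also have $|q\alpha-p|\ge cq^{-w}$ for some $c>0$ and all integers $q\ge1$ and~$p$.
So whichever vertices are chosen to form~$\Sigma$, the direction has type $w_0\le w$.
If $\PPP$ were a torus, we could choose two vertices, and \eqref{eq6.1} would give $w^{s-1}\le w$, which is false.
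So $\PPP$ has genus at least~$2$, and we let $\Sigma$ be its set of cone points.
The total angle at all the vertices is $2\pi s$, so $m\le s$.
Then \eqref{eq6.1} gives
\begin{displaymath}
w^{s-1}\le w_0^{m-1}\le w^{s-1}.
\end{displaymath}
Hence $w_0=w$ and $m=s$, and equality holds in \eqref{eq1.1}.
\end{proof}

\begin{remark}
The same examples are extremal for the pointwise hitting time of~\cite{KMM}.
If $p$ lies in the lower half of $Z'$ and $p'$ lies in the middle half of~$Z$, then $p$ needs time at least $q_{k+s}/2$ to come within $\eps_k/2$ of~$p'$.
For each $k$ at which $\PPP$ occurs, these pairs form a set of measure $1/4$ in $\PPP\times\PPP$.
The pairs that do so for infinitely many $k$ therefore form a set of measure at least~$1/4$.
\end{remark}

\end{document}
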